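\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Zev}{Z_{\mathrm{even}}}
\newcommand{\Zis}{Z_{\mathrm{Ising}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf FPTAS for Critical Ising Models and Diagonally Dominant Permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zero-field ferromagnetic Ising model and the permanent have randomized approximation schemes, and derandomizing them is a long-standing problem.
Known deterministic algorithms for the Ising model need a fixed gap to the uniqueness threshold, and the exponent of their running time diverges as the gap closes.
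We remove the gap.
We give a deterministic fully polynomial-time approximation scheme (FPTAS) for the zero-field ferromagnetic Ising model on every weighted graph whose non-backtracking matrix has spectral radius at most one.
Equality is allowed, there is no degree bound, and the exponent is an absolute constant.
The same theorem gives an FPTAS for the permanent of every weakly diagonally dominant nonnegative matrix, and for perfect matchings in general graphs under a similar condition.
For fixed maximum degree we also handle couplings of both signs at the uniqueness threshold.
This completes the classification of deterministic approximation for the zero-field anti-ferromagnetic Ising model on graphs of bounded degree.
Finally, relaxing the spectral bound from $1$ to $1+N^{-0.99}$ on instances of size $N$ would derandomize the ferromagnetic Ising model and the permanent in full.
\end{abstract}

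\section{Introduction}
In a Holant problem, every edge of a graph takes a value in $\{0,1\}$ and every vertex carries a function of its incident edges.
The partition function sums, over all assignments, the product of the vertex functions and the weights of the chosen edges.
Two examples are central to approximate counting.
The function $[0,1,0,\ldots,0]$ asks for exactly one chosen edge at a vertex. It gives weighted perfect matchings, and the permanent on bipartite graphs.
The parity function $[1,0,1,0,\ldots]$ gives weighted even subgraphs. It is a Fibonacci gate with parameter zero~\cite{CLX08}.

An FPTAS for a quantity $Z$ is a deterministic algorithm that, given $\eps\in(0,1)$, returns a number in $[(1-\eps)Z,(1+\eps)Z]$ in time polynomial in the input length and $1/\eps$.
An FPRAS is the randomized analogue.
An FPRAS is known for even subgraphs with weights in $[0,1]$~\cite{JS93}, for nonnegative permanents~\cite{JSV04}, and recently for perfect matchings in general graphs~\cite{OAI26,LM26}.
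None of these problems is known to have an FPTAS.

Even subgraphs are another form of the zero-field Ising model.
Given a graph $G=(V,E)$ and numbers $\beta_e>0$, its partition function is
\[
\Zis(G,\beta)=\sum_{\sigma\in\{\pm1\}^V}\ \prod_{uv\in E:\ \sigma_u=\sigma_v}\beta_{uv}.
\]
An edge is ferromagnetic if $\beta_e\ge1$ and anti-ferromagnetic if $\beta_e\le 1$. We write $t_e=\frac{\beta_e-1}{\beta_e+1}$.
Lu, Wang and Zhang~\cite{LWZ14} asked for deterministic algorithms in the ferromagnetic range, and pointed to the permanent as a problem with the same gap between randomized and deterministic algorithms.
They gave an FPTAS without a degree bound for many ferromagnetic two-spin systems, but their region excludes the Ising model.

For the zero-field Ising model on general graphs of maximum degree $\Delta$, the known FPTAS's require $(\Delta-1)|t|\le1-\delta$ for a fixed $\delta>0$~\cite{ZLB11,SST14,LSS19a,YZ26}.
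The case $(\Delta-1)|t|=1$ is the uniqueness threshold.
There, correlations need not decay exponentially and zeros of the partition function can approach the point of interest.
Thus neither truncating a computation tree at logarithmic depth nor truncating a Taylor series at logarithmic order is accurate.
Markov chains still mix in polynomial time at the threshold~\cite{CCYZ25}.
We show that deterministic algorithms reach it as well.

\subsection{Our Results}
The results come from one algorithm for counting weighted families of disjoint cycles (Theorem~\ref{thm:main}).

\begin{description}
\item[Ferromagnetic Ising model.]
There is an FPTAS whenever the non-backtracking matrix with weights $t_e$ has spectral radius at most $1$ (Theorem~\ref{thm:ferro}).
The graph and the ferromagnetic couplings are otherwise arbitrary, and one polynomial bounds the running time on all such instances.
In particular, this covers $1\le\beta\le\frac{\Delta}{\Delta-2}$ for all $\Delta\geq 3$ at once, including the critical value.

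\item[Permanents and perfect matchings.]
There is an FPTAS for the permanent of every nonnegative matrix $C$ with $C_{ii}\ge\sum_{j\ne i}C_{ij}$ for all $i$ (Corollary~\ref{cor:per}).
Examples are $I+Q$ for any stochastic matrix $Q$, and the signless Laplacian of any weighted graph.
The previous algorithm needed dominance by a fixed factor larger than one and took quasi-polynomial time, though it allows complex entries~\cite{Bar19}.
Theorem~\ref{thm:pm} extends our result to non-bipartite graphs.

\item[Anti-ferromagnetic Ising model.]
For each fixed $\Delta\ge3$ there is an FPTAS when $|t_e|\le\frac1{\Delta-1}$ on every edge, with arbitrary signs (Theorem~\ref{thm:signed}).
With the known hardness results~\cite{SS14,GSV16}, and assuming $\mathrm{NP}\ne\mathrm{RP}$, the zero-field anti-ferromagnetic model has an FPTAS if and only if $\beta\ge\frac{\Delta-2}{\Delta}$.
\end{description}

To our knowledge, these are the first deterministic polynomial-time approximation schemes for the Ising model on general graphs at the uniqueness threshold.
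We do not settle the ferromagnetic model at all temperatures, or the general permanent.
Proposition~\ref{prop:beyond} shows that a very small relaxation of our spectral condition is already equivalent to these two problems.

\subsection{Our Techniques}
We evaluate a computation tree to its full depth, which is linear in the size of the instance.
A message in this tree is a function of the path leading to it.
Following Yin and Zhang~\cite{YZ26}, we store each such function as a short combination of simple functions, and shorten the combination greedily in an $L^2$ norm defined by a Markov chain on paths.
Their analysis uses a small parameter to bound the coefficients and to contract the errors, and then extrapolates through a zero-free region.
Neither is available at the threshold. We use three other ingredients.

\begin{description}
\item[Vector messages.]
Our message is a vector that records where a path first meets the set of deleted elements.
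With nonnegative weights, the recursion for these vectors does not increase the $\ell_1$ distance to the exact message, even when that distance is large.
Errors therefore add up over the levels, and no decay is needed.

\item[Decision lists.]
The simple functions are signed decision lists.
Each operation in the recursion can be carried out by cutting and concatenating random lists.
A message is thus always a \emph{probability} distribution over lists, and its coefficients cannot grow with the depth.

\item[Unused probability at collisions.]
With negative weights, one step can increase the error.
However, a walk that runs into its own past has a fixed chance of not continuing along it in the forward direction, and then it closes no cycle.
This unused probability gives a moment bound on the total amplification.
\end{description}

\subsection{Related Works}
Correlation decay~\cite{Wei06} gives an FPTAS for two-spin systems of bounded degree strictly inside the uniqueness region~\cite{ZLB11,SST14,LLY13}.
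Zero-freeness gives another proof for the zero-field Ising model~\cite{LSS19a}, and an FPTAS for the ferromagnetic model in a nonzero field on graphs of bounded degree~\cite{LSS19b}.
The closest work is~\cite{YZ26}, which removes the degree bound and runs in time $(|V|/\eps)^{O_\delta(1)}$ at distance $\delta$ from the threshold.
Our Lemma~\ref{lem:compress} is their compression step. It is a greedy form of Maurey's lemma~\cite{Pis81} and is related to kernel herding~\cite{CWS10}.

For general nonnegative permanents, recent deterministic polynomial-time algorithms achieve a factor $(1+\eps)^n$~\cite{DJ26} and a subexponential factor~\cite{KLM26}.
Yi~\cite{Yi26} gives an FPTAS for dense instances with comparable weights.

The identities in Section~\ref{sec:recursion} belong to the classical theory of loop erasure and heaps of cycles~\cite{Law80,Vie86,Wil96}.
Helmuth~\cite{Hel14} used this theory to expand Ising correlations over non-backtracking walks.
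What is new here is their deterministic evaluation without truncation.

\section{Preliminaries}\label{sec:prelim}
All inputs are rational and written in binary, and graphs are simple.
We write $\rho(A)$ for the spectral radius of $A$.
For a vector $v$, $v[y]$ is its $y$-th coordinate, and $v|_S$ is $v$ with the coordinates outside $S$ set to zero.
The $y$-th unit vector is $\delta_y$.

Let $\Sigma$ be a set of $2n$ \emph{states}, partitioned into $n$ \emph{pairs} $[s]=\{s,\bar s\}$.
A subset of $\Sigma$ is \emph{closed} if it is a union of pairs.
A sequence of states is \emph{proper} if its terms lie in distinct pairs.
For a sequence $\gamma$, let $[\gamma]$ be the union of the pairs of its terms.
Given a real matrix $A$ indexed by $\Sigma$, the closed walk $(u_1,\ldots,u_k)$ has weight $A(u_1,u_2)\cdots A(u_{k-1},u_k)A(u_k,u_1)$.
Its \emph{reversal} is $(\bar u_k,\ldots,\bar u_1)$.

\begin{definition}
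We call $(\Sigma,A)$ a \emph{cycle system} if every closed walk has the same weight as its reversal.
A \emph{cycle} is a proper closed walk, taken up to rotation and reversal.
For a closed set $S$, let
\[
Z(S)=\sum_{\mathcal C}\ \prod_{C\in\mathcal C}\mathrm{weight}(C),
\]
where $\mathcal C$ ranges over the sets of cycles that use each pair at most once and use no pair in $S$.
The partition function is $Z=Z(\emptyset)$.
\end{definition}

The empty family has weight $1$, so $Z(\Sigma)=1$.
Deleting the states of a closed set $S$ leaves a cycle system with partition function $Z(S)$. We call it a \emph{restriction}.
For $0<\eta<1$, a system is \emph{$\eta$-normal} if $\sum_{s'}|A(s,s')|\le1-\eta$ for every $s$.
Restrictions of an $\eta$-normal system are $\eta$-normal.

\subsection{Holographic Reduction}
We use two changes of basis.
The first is diagonal. For a positive vector $\mu$, the matrix
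\begin{equation}\label{eq:gauge}
P(s,s')=A(s,s')\,\mu(s')/\mu(s)
\end{equation}
gives every closed walk the same weight as $A$ does. Hence it defines the same function $Z(\cdot)$.

The second is the high-temperature expansion.
Let $\Zev(G,t)=\sum_H\prod_{e\in H}t_e$, where $H$ ranges over the edge sets in which every vertex has even degree.
The Ising weight of an edge $e=uv$ is $\frac{\beta_e+1}2(1+t_e\sigma_u\sigma_v)$. Expanding the product gives
\begin{equation}\label{eq:even}
\Zis(G,\beta)=2^{|V|}\prod_{e\in E}\frac{\beta_e+1}{2}\cdot\Zev(G,t).
\end{equation}
It also gives
\begin{equation}\label{eq:edge-ratio}
\frac{\Zev(G,t)}{\Zev(G-e,t)}=1+t_e\langle\sigma_u\sigma_v\rangle_{G-e},
\end{equation}
where the bracket is the Ising expectation on $G-e$ and lies in $[-1,1]$.

Each edge $uv$ has two \emph{arcs}, $(u,v)$ and $(v,u)$.
The \emph{successors} of $(u,v)$ are the arcs $(v,w)$ with $w\ne u$.
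The \emph{non-backtracking matrix} $B(G,t)$ is indexed by arcs. Its entry from $(u,v)$ to a successor $(v,w)$ is $t_{vw}$, and its other entries are zero.

As in~\cite{Fis66,LWZ14}, we decompose vertices of large degree.
Discard isolated vertices. Replace each vertex of degree $d$ by a path on $d$ nodes, and attach one of its $d$ edges to each node.
The new edges are called \emph{internal} and have weight $1$. The others are called \emph{original} and keep their weights.
The resulting weighted graph $(G^*,t^*)$ has maximum degree at most three and at most $3|E|$ edges.

\begin{lemma}\label{lem:decomp}
The arcs of $G^*$, paired by reversal, form a cycle system with matrix $B(G^*,t^*)$.
If $S$ consists of the arcs of a set $F$ of original edges, then $Z(S)=\Zev(G-F,t)$.
If all $t_e>0$ and $\rho(B(G,t))\le1$, then $\rho(B(G^*,t^*))\le1$.
\end{lemma}
\begin{proof}
A non-backtracking closed walk and its reversal traverse the same edges, so they have the same weight.
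A proper non-backtracking closed walk is a closed trail. Since degrees are at most three, it is a cycle of $G^*$.
For the same reason, the even subgraphs of $G^*$ correspond bijectively to the families of edge-disjoint cycles.
Each even subgraph of $G-F$ extends uniquely to one of $G^*-F$, and all even subgraphs of $G^*-F$ arise in this way.
Indeed, the $i$-th internal edge of a path is used exactly when an odd number of its first $i$ original edges are used.
This proves the first two claims.

For the last claim, fix $0<r<1$, write $B=B(G,t)$, and put $\mu=(I-rB)^{-1}\mathbf 1$. Then $\mu>0$ and $B\mu\le\mu/r$.
Extend $\mu$ to an internal arc $s$ by $\mu(s)=\sum_f t_f\mu(f)$, where $f$ ranges over the original arcs that leave the path at the head of $s$ or further on in the direction of $s$.
Then $\mu(s)>0$.
The vector $B(G^*,t^*)\mu$ equals $\mu$ on internal arcs and $B\mu$ on original arcs.
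So it is at most $\mu/r$, and $\rho(B(G^*,t^*))\le1/r$. Let $r\to1$.
\end{proof}

\section{Results and Applications}\label{sec:results}
We state the two main theorems and derive their consequences. The two theorems are proved in Section~\ref{sec:error}.

\subsection{Main Theorems}

\begin{theorem}\label{thm:main}
There is an FPTAS for the partition function of cycle systems $(\Sigma,A)$ with $A\ge0$ entrywise and $\rho(A)\le1$.
\end{theorem}

\begin{theorem}\label{thm:signed}
Fix $\Delta\ge3$. There is an FPTAS for $\Zis(G,\beta)$ on graphs of maximum degree at most $\Delta$ with
$\frac{\Delta-2}{\Delta}\le\beta_e\le\frac{\Delta}{\Delta-2}$ for every edge $e$.
\end{theorem}

The exponent of the running time is an absolute constant in Theorem~\ref{thm:main}, and is $O(\Delta)$ in Theorem~\ref{thm:signed}.

\subsection{The Ising Model}

\begin{theorem}\label{thm:ferro}
There is an FPTAS for $\Zev(G,t)$ on all instances with $t\in[0,1]^E$ and $\rho(B(G,t))\le1$.
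Hence there is an FPTAS for $\Zis(G,\beta)$ on all instances with $\beta_e\ge1$ for every edge and $\rho(B(G,t))\le1$.
\end{theorem}
\begin{proof}
Delete the edges of weight zero. Then apply Lemma~\ref{lem:decomp}, Theorem~\ref{thm:main} and~\eqref{eq:even}.
\end{proof}

The condition holds, for example, if $\sum_{w\ne u}t_{vw}\le1$ for every arc $(u,v)$.

Sly and Sun~\cite{SS14} and Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{GSV16} proved the following.
For $\Delta\ge3$ and $0<\beta<\frac{\Delta-2}\Delta$, the zero-field Ising partition function with edge weight $\beta$ has no FPRAS on graphs of maximum degree $\Delta$, unless $\mathrm{NP}=\mathrm{RP}$.
Theorem~\ref{thm:signed} covers all other anti-ferromagnetic weights.

\begin{corollary}
Assume $\mathrm{NP}\ne\mathrm{RP}$. Fix $\Delta\ge3$ and a rational $\beta\in(0,1]$.
The zero-field Ising partition function with edge weight $\beta$ has an FPTAS on graphs of maximum degree at most $\Delta$ if and only if $\beta\ge\frac{\Delta-2}\Delta$.
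\end{corollary}

\subsection{Perfect Matchings and Permanents}
Consider a graph with vertex set $\Sigma$ and edge weights $a(\cdot,\cdot)\ge0$, where non-edges have weight zero.
Suppose we are given a perfect matching $M_0$ of positive weight, and let $\bar s$ be the partner of $s$ in $M_0$.
The \emph{alternating matrix} is
\[
A(s,s')=\frac{a(\bar s,s')}{a(s',\overline{s'})}\quad\text{if } s'\notin[s],\qquad A(s,s')=0\quad\text{if } s'\in[s].
\]

\begin{theorem}\label{thm:pm}
There is an FPTAS for the total weight of the perfect matchings of a graph, given a perfect matching $M_0$ whose alternating matrix has spectral radius at most $1$.
\end{theorem}
\begin{proof}
Since $a$ is symmetric, $(\Sigma,A)$ is a cycle system.
Its cycles of nonzero weight are the $M_0$-alternating cycles with positive edge weights.
The weight of such a cycle is the factor by which switching along it changes the weight of a matching.
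Each perfect matching is obtained from $M_0$ by switching along a unique family of vertex-disjoint alternating cycles.
So the total weight is $Z$ times the weight of $M_0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:per}
There is an FPTAS for $\per C$ on nonnegative matrices $C$ whose diagonal part $D$ is invertible and satisfies $\rho(D^{-1}(C-D))\le1$.
In particular, there is an FPTAS on nonnegative matrices with $C_{ii}\ge\sum_{j\ne i}C_{ij}$ for all $i$.
\end{corollary}
\begin{proof}
Take the bipartite graph of $C$, with $M_0$ given by the diagonal.
The alternating matrix is block diagonal, with blocks $(C-D)D^{-1}$ and $(C-D)^{\mathsf T}D^{-1}$.
Both have the same spectral radius as $D^{-1}(C-D)$.
In the diagonally dominant case, either $C$ has a zero row and $\per C=0$, or $D^{-1}(C-D)$ has row sums at most $1$.
\end{proof}

\subsection{Beyond the Threshold}
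Let $N$ denote the number of vertices in Theorem~\ref{thm:ferro}, or the order of the matrix in Corollary~\ref{cor:per}.

\begin{proposition}\label{prop:beyond}
Fix $0<\kappa<1$. If the first assertion of Theorem~\ref{thm:ferro} holds with the spectral bound $1+N^{-\kappa}$ in place of $1$, then there is an FPTAS for all zero-field ferromagnetic Ising models.
If Corollary~\ref{cor:per} holds with this bound, then there is an FPTAS for all nonnegative permanents.
\end{proposition}
\begin{proof}
For an Ising instance on $k$ vertices, let $B=B(G,t)$.
Replace each edge $e$ by a path of $L$ edges with weights $t_e,1,\ldots,1$. This preserves $\Zev$.
A nonnegative $k\times k$ matrix with nonzero permanent can be brought in polynomial time, by permuting and scaling rows, to the form $I+B$ with $B\ge0$ zero on the diagonal.
Subdividing each arc of $B$ in the same way preserves $\per(I+B)$, which is a sum over families of disjoint directed cycles.

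In both cases the new instance has $N\le2k^2L$, and its matrix $B'$ satisfies $\tr (B')^{jL}=L\tr B^j$ for $j\ge1$. The other positive powers of $B'$ have trace zero.
Hence $\rho(B')=\rho(B)^{1/L}$.
We have $\rho(B)\le e^b$ for an integer $b\geq 1$ polynomial in the input length, so $\rho(B')\le1+2b/L$ when $L\ge b$.
A polynomially large $L$ with $L^{1-\kappa}\ge4bk^2$ gives $\rho(B')\le1+N^{-\kappa}$.
\end{proof}

\section{Computation Tree Recursion}\label{sec:recursion}
Fix an $\eta$-normal cycle system $(\Sigma,P)$. Its entries may have either sign.

For a closed set $S$ and $s\notin S$, let $\Gamma_S(s)$ be the set of proper sequences $\gamma=(u_0,\ldots,u_k)$, $k\ge0$, that start at $u_0=s$ and avoid $S$.
For a state $y$, write
\[
P(\gamma,y)=P(u_0,u_1)\cdots P(u_{k-1},u_k)P(u_k,y).
\]
A proper closed walk through the pair $[s]$ contains exactly one of $s$ and $\bar s$, and its reversal contains the other.
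So each cycle through $[s]$ has exactly one representative starting at $s$, and
\begin{equation}\label{eq:delete}
Z(S)=Z(S\cup[s])+\sum_{\gamma\in\Gamma_S(s)}P(\gamma,s)\,Z(S\cup[\gamma]).
\end{equation}

The \emph{message} $R_S(s)\in\mathbb R^\Sigma$ is supported on $S$. If $s\in S$, it is $\delta_s$. If $s\notin S$, it is given by
\begin{equation}\label{eq:message}
R_S(s)[y]=\sum_{\gamma\in\Gamma_S(s)}P(\gamma,y)\,\frac{Z(S\cup[\gamma])}{Z(S)}\qquad(y\in S).
\end{equation}
For $s\notin S$ we also put
\[
X_S(s)=\sum_{s'}P(s,s')\,R_{S\cup[s]}(s'),\qquad x_S(s)=X_S(s)[s].
\]

\begin{lemma}\label{lem:rec}
For every closed $S$ we have $Z(S)>0$, and $\|R_S(s)\|_1\le1$ for all $s$.
For $s\notin S$ we have $\|X_S(s)\|_1\le1-\eta$ and
\begin{equation}\label{eq:rec}
\frac{Z(S)}{Z(S\cup[s])}=1+x_S(s),\qquad R_S(s)=\frac{X_S(s)|_S}{1+x_S(s)}.
\end{equation}
\end{lemma}
\begin{proof}
We use downward induction on $|S|$. The case $S=\Sigma$ is clear.
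Let $s\notin S$ and write $X=X_S(s)$ and $x=x_S(s)$.
The induction hypothesis gives $\|X\|_1\le1-\eta$.
Grouping sequences by their second term gives
\[
X[y]=\sum_{\gamma\in\Gamma_S(s)}P(\gamma,y)\,\frac{Z(S\cup[\gamma])}{Z(S\cup[s])}\qquad(y\in S\cup[s]).
\]
Here the sequence $\gamma=(s)$ corresponds to the term $s'=y$ in the definition of $X$.
Taking $y=s$ and using~\eqref{eq:delete} proves the first identity, and hence $Z(S)>0$.
Taking $y\in S$ proves the second.
Finally, $\|R_S(s)\|_1\le(\|X\|_1-|x|)/(1-|x|)\le1$.
\end{proof}

By~\eqref{eq:rec}, $Z$ is a product of $n$ factors, each of the form $1+x_\emptyset(o)$ in a restriction of the system.
So we fix a root state $o$ and aim to estimate $x_\emptyset(o)$.

A \emph{history} of length $d\geq 1$ is a sequence $h=(s_0,\ldots,s_d)$ with $s_0=o$. Its weight and its deleted set are
\[
w(h)=\prod_{i=1}^d|P(s_{i-1},s_i)|,\qquad S(h)=[s_0]\cup\cdots\cup[s_{d-1}].
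\]
The histories of each length have total weight at most $1$.
We write $hs'$ for $h$ followed by $s'$.
Let $\HH$ be the set of proper histories of positive weight. They have length at most $n-1$.
For $h\in\HH$ with last state $s$, we abbreviate $R_{S(h)}(s)$, $X_{S(h)}(s)$ and $x_{S(h)}(s)$ to $R(h)$, $X(h)$ and $x(h)$.
The \emph{amplification} along $h\in\HH$ is
\[
\Phi(h)=\prod_{i=1}^{d-1}\frac1{1+x(s_0,\ldots,s_i)}.
\]

\section{Algorithm}\label{sec:algo}
We first describe how messages are stored.

\begin{definition}
A \emph{list} is a sequence $a=((y_1,\sigma_1),\ldots,(y_k,\sigma_k))$, where $(y_1,\ldots,y_k)$ is proper and each $\sigma_i\in\{\pm1\}$.
Its value on a closed set $S$ is $a(S)=\sigma_i\delta_{y_i}$, where $i$ is the least index with $y_i\in S$. If there is no such index, $a(S)=0$.
The list is \emph{rooted at $s$} if its first entry is $(s,+1)$, and \emph{trivial} if it has no other entry.
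A \emph{mixture at $s$} is a probability distribution $F$ on lists rooted at $s$. Its value is $F(S)=\mathbb E_{a\sim F}\,a(S)$.
\end{definition}

Every mixture $F$ at $s$ satisfies $\|F(S)\|_1\le1$. Moreover, $F(S)=\delta_s=R_S(s)$ whenever $s\in S$.

The second identity in~\eqref{eq:rec} can be written as $R=X|_S-xR$. We implement its right side on lists.
Let $a$ be a list, let $b$ be a list rooted at $s$, and let $\tau\in\{\pm1\}$. Form a list $\mathrm{Join}_s(\tau,a,b)$ as follows.
\begin{enumerate}
\item Start with $(s,+1)$. Append the entries of $a$ that precede its entry in $[s]$, or all entries of $a$ if it has none in $[s]$. Multiply the appended signs by $\tau$.
\item If $a$ has an entry $(s,\sigma)$, append all entries of $b$ but the first, with their signs multiplied by $-\tau\sigma$.
\item Remove every entry whose pair has occurred earlier in the sequence.
\end{enumerate}

\begin{lemma}\label{lem:join}
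Let $S$ be closed, $s\notin S$, and $v=\tau\,a(S\cup[s])$. Then
\[
\mathrm{Join}_s(\tau,a,b)(S)=v|_S-v[s]\,b(S).
\]
\end{lemma}
\begin{proof}
Since $S$ is closed, an entry removed in the third step is never the first entry in $S$. So we may ignore that step.
Consider the first entry $(y,\sigma)$ of $a$ with $y\in S\cup[s]$.
If $y\in S$, both sides equal $\tau\sigma\delta_y$.
If $y=s$, no entry from the first step lies in $S$, and both sides equal $-\tau\sigma\,b(S)$.
If $y=\bar s$, or if there is no such entry, both sides are zero.
\end{proof}

Joining random lists enlarges the support of a mixture, so we need to compress it.
For a length $d\ge1$ and a state $s$, define a positive semidefinite form on functions from closed sets to $\mathbb R^\Sigma$ by
\[
\langle f,g\rangle_{d,s}=\sum_h w(h)\ f(S(h))\cdot g(S(h)).
\]
The sum is over \emph{all} histories of length $d$ that end at $s$, proper or not.
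Let $p_{d,s}$ be their total weight. Then $\|a\|_{d,s}^2\le p_{d,s}$ for every list $a$, and $\sum_sp_{d,s}\le1$.

\begin{lemma}\label{lem:gram}
For lists $a,b$ and $d\le n$, the number $\langle a,b\rangle_{d,s}$ can be computed exactly in polynomial time.
\end{lemma}
\begin{proof}
For a closed set $U$, let $q(U)$ be the total weight of the histories of length $d$ that end at $s$ and satisfy $S(h)\cap U=\emptyset$.
Then $q(U)=Q^d(o,s)$, where $Q$ is the entrywise absolute value of $P$ with the rows in $U$ set to zero.

Let the entries of $a$ and $b$ be $(y_i,\sigma_i)$ and $(y'_j,\sigma'_j)$.
Let $U_{ij}$ be the union of the pairs of $y_1,\ldots,y_{i-1},y'_1,\ldots,y'_{j-1}$.
If $y_i=y'_j$, then these are the first entries of $a$ and $b$ in $S$ exactly when $S$ avoids $U_{ij}$ and contains $[y_i]$. Hence
\[
\langle a,b\rangle_{d,s}=\sum_{i,j:\ y_i=y'_j}\sigma_i\sigma'_j\,\bigl(q(U_{ij})-q(U_{ij}\cup[y_i])\bigr).\qedhere
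\]
\end{proof}

\begin{lemma}[\cite{Pis81,YZ26}]\label{lem:compress}
Given an explicit mixture $F$ at $s$ and an integer $M\geq 1$, we can find lists $a_1,\ldots,a_M$ in its support whose uniform mixture $F'$ satisfies $\|F'-F\|_{d,s}^2\le p_{d,s}/M$.
The time is polynomial in $M$ and the input length.
\end{lemma}
\begin{proof}
Put $D_i=\sum_{j\le i}(a_j-F)$, and choose $a_{i+1}$ in the support of $F$ to minimize $\|D_{i+1}\|_{d,s}$.
The squared norms are computed by Lemma~\ref{lem:gram}.
For $a\sim F$, the mean of $\|D_i+a-F\|_{d,s}^2$ is $\|D_i\|_{d,s}^2+\mathbb E\|a-F\|_{d,s}^2\le\|D_i\|_{d,s}^2+p_{d,s}$.
The minimum is at most the mean, so $\|D_M\|_{d,s}^2\le Mp_{d,s}$. Finally, $F'-F=D_M/M$.
\end{proof}

We now give the algorithm. For an accuracy parameter $\theta\in(0,1)$, set
\[
K=\lceil 1/\eta\rceil\cdot\lceil\log_2(2/\theta)\rceil,\qquad M=\lceil8nK^2/\theta^2\rceil.
\]
We compute a mixture $F_{d,s}$ at $s$ for every $1\le d\le n$ and $s\in\Sigma$.
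Each $F_{n,s}$ is the trivial list. For $d=n-1,\ldots,1$ and each $s$, do the following.
\begin{itemize}
\item Let $G_0$ be the trivial list at $s$.
\item For $j=1,\ldots,K$, let $\widetilde G_j$ be the law of the following random list.
Choose $s'$ with probability $|P(s,s')|$, draw $a\sim F_{d+1,s'}$ and $b\sim G_{j-1}$ independently, and take $\mathrm{Join}_s(\operatorname{sgn}P(s,s'),a,b)$.
With the remaining probability, take the trivial list.
Write down this law explicitly, and compress it to $G_j$ by Lemma~\ref{lem:compress}.
\item Set $F_{d,s}=G_K$.
\end{itemize}
The output is
\[
\widehat x=\sum_{s'}P(o,s')\,F_{1,s'}([o])[o].
\]

Every list has at most $n$ entries, and every $\widetilde G_j$ has at most $2nM^2+1$ lists.
The probabilities in $G_j$ are multiples of $1/M$, so bit lengths do not grow from one step to the next.
The algorithm is deterministic and runs in time polynomial in the input length, $1/\eta$ and $1/\theta$.

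\section{Bounds}\label{sec:bounds}
This section bounds the amplification $\Phi$ in the two settings that we need.

\subsection{For Theorem~\ref{thm:main}}

\begin{lemma}\label{lem:positive}
If $P\ge0$ entrywise, then $x_S(s)\ge0$ for all closed $S$ and $s\notin S$. Hence $\Phi(h)\le1$ for all $h\in\HH$.
\end{lemma}
\begin{proof}
Every term in~\eqref{eq:message} is nonnegative, so all messages are nonnegative.
\end{proof}

\subsection{For Theorem~\ref{thm:signed}}
Fix $\Delta\ge3$ and $0<\eta<1$. Put $r=1-\eta$ and $c=\frac{\Delta-1}{\Delta-2}\in(1,2]$.

\begin{lemma}\label{lem:gauge}
Let $G$ have maximum degree at most $\Delta$, and let $|t_e|\le r^\Delta/(\Delta-1)$ for all $e$.
There is an explicit vector $\mu$ for which~\eqref{eq:gauge} turns $B(G^*,t^*)$ into an $\eta$-normal matrix $P$ with the following property:
if an arc $s$ has two successors in $G^*$, then $c\,|P(s,s')|\le r$ for every $s'$.
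\end{lemma}
\begin{proof}
For an internal arc, let $k$ be the number of nodes of its path from its head onwards, in its direction. Then $1\le k\le\Delta-1$.
Set $\mu=kr^{\Delta-k}/(\Delta-1)$ on this arc, and $\mu=1$ on original arcs.

The successors of an original arc are internal, and their values of $k$ sum to at most $\Delta-1$.
Each has entry $kr^{\Delta-k}/(\Delta-1)\le rk/(\Delta-1)$. So the row sum is at most $r$.
If there are two successors, each has $k\le\Delta-2$, and its entry is at most $r/c$.

An internal arc with value $k$ has one original successor, whose entry has absolute value at most $r^k/k\le r/k$.
If $k\ge2$, it also has an internal successor, whose entry is $r(k-1)/k$.
The absolute row sum is at most $r$.
When $k\ge2$, both absolute values are at most $r(k-1)/k\le r/c$.
\end{proof}

\begin{lemma}\label{lem:moment}
In any restriction of the system of Lemma~\ref{lem:gauge}, and for any root,
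\[
\sum_{h\in\HH}w(h)\,\Phi(h)^c\le1/\eta.
\]
\end{lemma}
\begin{proof}
For $h=(s_0,\ldots,s_d)\in\HH$, define by downward recursion on $d$
\[
Y(h)=\sum_{s':\,hs'\in\HH}|P(s_d,s')|\,T(hs'),\qquad T(h)=1+\frac{Y(h)}{(1+x(h))^{c}}.
\]
The sum in the lemma equals $\sum_{(o,s')\in\HH}|P(o,s')|\,T(o,s')$. So it suffices to show that $T\le1/\eta$.
We prove the stronger inequality
\begin{equation}\label{eq:invariant}
\eta T(h)+c\sum_{i=1}^{d-1}\bigl|R(h)[s_i]\bigr|\le1
\end{equation}
by downward induction on $d$.

Write $s=s_d$ and $J=c\sum_{i=1}^d|X(h)[s_i]|$.
In the definition of $X(h)$, each $s'$ with $P(s,s')\ne0$ either has $hs'\in\HH$ or has the message $\delta_{s'}$.
Applying~\eqref{eq:invariant} to the former, if there are any, gives
\begin{equation}\label{eq:step}
\eta Y(h)+J\le\sum_{s':\,hs'\in\HH}|P(s,s')|+c\sum_{i=1}^d|P(s,s_i)|.
\end{equation}
We claim that the right side is at most $r$. This is clear if the second sum is zero.
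Otherwise some $s_i$ with $i\ge1$ is a successor of $s$, and $i<d$ because no arc succeeds itself.
Since $h$ is proper and has positive weight, the edges of $s_{i-1}$, $s_i$ and $s$ are distinct and meet at the head of $s$.
The successors of $s$ are therefore exactly $s_i$ and $\overline{s_{i-1}}$.
The latter appears in neither sum of~\eqref{eq:step}, and $s_i$ does not appear in the first.
So the right side is $c|P(s,s_i)|$, which is at most $r$ by Lemma~\ref{lem:gauge}.

Put $u=c|x(h)|$, so that $u\le J\le r<1$.
Bernoulli's inequality gives $(1-|x(h)|)^c\ge1-u$.
Hence both $(1+x(h))^{-c}$ and $(1+x(h))^{-1}$ are at most $1/(1-u)$.
By~\eqref{eq:rec}, the left side of~\eqref{eq:invariant} is at most
\[
\eta+\frac{\eta Y(h)+J-u}{1-u}\le\eta+\frac{r-u}{1-u}\le\eta+r=1.\qedhere
\]
\end{proof}

\section{Error Propagation}\label{sec:error}
The next lemma takes the place of correlation decay. It holds for every $\eta$-normal cycle system.

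\begin{lemma}\label{lem:error}
There are numbers $\lambda(h)\in[0,2]$, for $h\in\HH$, such that
\[
\sum_{h\in\HH}w(h)\lambda(h)\le n\theta
\qquad\text{and}\qquad
|\widehat x-x_\emptyset(o)|\le\sum_{h\in\HH}w(h)\,\Phi(h)\,\lambda(h).
\]
\end{lemma}
\begin{proof}
Let $h\in\HH$ have length $d$ and last state $s$, and write $S=S(h)$.
Apply the exact recursion to the stored mixtures of the next level:
\[
X'=\sum_{s'}P(s,s')\,F_{d+1,s'}(S\cup[s]),\qquad x'=X'[s],\qquad R'=\frac{X'|_S}{1+x'}.
\]
Since the $F_{d+1,s'}$ are mixtures, $\|X'\|_1\le1-\eta$. As in Lemma~\ref{lem:rec}, this gives $\|R'\|_1\le1$.
These bounds hold however inaccurate the mixtures are on this particular history.
Define the local error and the total error by
\[
\lambda(h)=\|F_{d,s}(S)-R'\|_1\le2,\qquad e(h)=\|F_{d,s}(S)-R(h)\|_1.
\]

We first bound the local errors.
Let $G_j$ and $\widetilde G_j$ be the mixtures used in computing $F_{d,s}$.
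By Lemma~\ref{lem:join} and the independence of $a$ and $b$,
\[
\widetilde G_j(S)=X'|_S-x'\,G_{j-1}(S).
\]
Also $R'=X'|_S-x'R'$. Writing $\xi_j(h)=G_j(S)-\widetilde G_j(S)$, we get
\[
G_j(S)-R'=-x'\bigl(G_{j-1}(S)-R'\bigr)+\xi_j(h).
\]
Since $G_0(S)=0$ and $|x'|\le1-\eta$, it follows that $\lambda(h)\le(1-\eta)^K+\sum_{j=1}^K\|\xi_j(h)\|_1$.
Now sum over the $h\in\HH$ of length $d$ that end at $s$.
They form a subset of the histories in the definition of $\|\cdot\|_{d,s}$.
The inequality $\|v\|_1\le\sqrt{2n}\,\|v\|_2$, Cauchy--Schwarz and Lemma~\ref{lem:compress} give
\[
\sum_hw(h)\|\xi_j(h)\|_1\le\sqrt{2n\,p_{d,s}}\ \|G_j-\widetilde G_j\|_{d,s}\le p_{d,s}\sqrt{2n/M}.
\]
After summing over $s$ and $j$, each length contributes at most $(1-\eta)^K+K\sqrt{2n/M}\le\theta$ to $\sum_hw(h)\lambda(h)$.
This proves the first inequality.

For the second, write $X=X(h)$ and $x=x(h)$.
From $(1+x')R'=X'|_S$ and $(1+x)R(h)=X|_S$ we obtain the exact identity
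\[
(1+x)\bigl(R'-R(h)\bigr)=(X'-X)|_S-(x'-x)R'.
\]
The difference $x'-x$ is the coordinate of $X'-X$ at $s\notin S$, and $\|R'\|_1\le1$.
So the right side has $\ell_1$ norm at most $\|X'-X\|_1$.
If $s'\in S\cup[s]$, the stored message and the exact message at $s'$ both equal $\delta_{s'}$. Therefore
\[
e(h)\le\lambda(h)+\frac1{1+x(h)}\sum_{s':\,hs'\in\HH}|P(s,s')|\,e(hs').
\]
The coefficient here involves only the exact value $x(h)$.
At the root, $|\widehat x-x_\emptyset(o)|\le\sum_{(o,s')\in\HH}|P(o,s')|\,e(o,s')$.
Unrolling the recursion over the finite tree $\HH$ proves the second inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $A\ge0$ and $\rho(A)\le1$. Set $\eta=\eps/(8n)$, $r=1-\eta$ and $\theta=\eps/(8n^2)$.
The vector $\mu=(I-rA)^{-1}\mathbf 1$ is rational and computable in polynomial time.
The Neumann series shows that $\mu\ge\mathbf 1$, and $rA\mu=\mu-\mathbf 1\le\mu$.
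Hence
\[
P(s,s')=r^2A(s,s')\,\mu(s')/\mu(s)
\]
defines a nonnegative $\eta$-normal cycle system.
Its partition function $Z'$ equals that of $r^2A$.
The weight of a family of cycles is a product of at most $n$ matrix entries, so
\[
(1-\eps/4)Z\le r^{2n}Z\le Z'\le Z.
\]

Delete the $n$ pairs one at a time.
By~\eqref{eq:rec}, $Z'$ is a product of $n$ factors $1+x_\emptyset(o)$, each taken in a restriction of $(\Sigma,P)$.
Run the algorithm of Section~\ref{sec:algo} for each factor.
By Lemmas~\ref{lem:positive} and~\ref{lem:error}, each factor is at least $1$ and is estimated with additive error at most $n\theta=\eps/(8n)$.
The product of the estimates lies in $[(1-\eps/8)Z',\,e^{\eps/8}Z']$, and hence in $[(1-\eps)Z,(1+\eps)Z]$.
Both $1/\eta$ and $1/\theta$ are polynomial in $n/\eps$, so the running time is polynomial. \qed

\subsection{Proof of Theorem~\ref{thm:signed}}
The hypothesis says that $|t_e|\le\frac1{\Delta-1}\le\frac12$ for all $e$. By~\eqref{eq:even}, it suffices to approximate $\Zev(G,t)$.
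Let $m=|E|\ge1$, and set $\eta=\eps/(16m\Delta)$ and $t'=(1-\eta)^\Delta t$.
By~\eqref{eq:edge-ratio}, $|\partial\ln\Zev/\partial t_e|\le2$ on $[-\frac12,\frac12]^E$.
Since $|t'_e-t_e|\le\Delta\eta/2$, we have
\[
|\ln\Zev(G,t')-\ln\Zev(G,t)|\le m\Delta\eta=\eps/16.
\]

Apply Lemmas~\ref{lem:decomp} and~\ref{lem:gauge} to $(G,t')$. This gives an $\eta$-normal system with $n\le3m$ pairs.
Delete the $m$ original edges one at a time.
By Lemma~\ref{lem:decomp} and~\eqref{eq:rec}, $\Zev(G,t')$ is a product of $m$ factors $1+x_\emptyset(o)$, each taken in a restriction.
By~\eqref{eq:edge-ratio}, each factor is at least $1/2$.

The exponent conjugate to $c=\frac{\Delta-1}{\Delta-2}$ is $\Delta-1$.
Lemma~\ref{lem:error}, H\"older's inequality and Lemma~\ref{lem:moment} give
\[
|\widehat x-x_\emptyset(o)|
\le\Bigl(\sum_{h\in\HH}w(h)\Phi(h)^c\Bigr)^{\frac1c}\Bigl(\sum_{h\in\HH}w(h)\lambda(h)^{\Delta-1}\Bigr)^{\frac1{\Delta-1}}
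\le\frac2\eta\,(n\theta)^{\frac1{\Delta-1}},
\]
where we used $\lambda(h)^{\Delta-1}\le2^{\Delta-2}\lambda(h)$.
Choose $\theta=\frac1n\bigl(\frac{\eta\eps}{32m}\bigr)^{\Delta-1}$.
Then each factor is estimated with additive error at most $\eps/(16m)$, and so with relative error at most $\eps/(8m)$.
The product of the estimates, divided by $\Zev(G,t)$, lies in $[(1-\eps/8)e^{-\eps/16},\,e^{3\eps/16}]\subseteq[1-\eps,1+\eps]$.
For fixed $\Delta$, both $1/\eta$ and $1/\theta$ are polynomial in $m/\eps$. \qed

\end{document}
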